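\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Prandtl expansion for viscoelastic flows]{Validity of the Prandtl expansion for incompressible viscoelastic flows in three-dimensional domains}
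\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inviscid limit is studied for incompressible viscoelastic fluids with the no-slip condition in an arbitrary smooth bounded domain of $\mathbb R^3$ or $\mathbb R^2$. When the deformation tensor is tangent to the wall, a boundary layer of amplitude one can form. Li, Wang, Xie and Zhang recently solved the equations of this layer in the half-plane. We prove that the layer does describe the viscous flow, provided that the columns of the deformation tensor span the tangent planes of the wall and are closed under Lie brackets near it. There are two results: (1) the Prandtl expansion holds in $L^\infty$ with error $O(\sqrt\ep)$, and is stable under Sobolev perturbations of polynomial size, as long as the limit flow is smooth and the layer moves more slowly than its elastic waves; (2) this is always the case on a time interval independent of the viscosity. No analyticity, monotonicity, symmetry or stress diffusion is assumed.
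\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a smooth bounded domain with boundary $\Gamma$. This paper concerns the limit $\ep\to0$ in the incompressible viscoelastic system
\begin{equation}\label{VE}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla p-\ep\Delta u=\sum_{j=1}^mF_j\cdot\nabla F_j+f,\\
\p_tF_j+u\cdot\nabla F_j-F_j\cdot\nabla u=0,\qquad \div u=\div F_j=0,\\
u|_\Gamma=0,\qquad (u,F)|_{t=0}=(u_{\rm in},F_{\rm in}).
\end{cases}
\end{equation}
Here $u$ is the velocity, $p$ is the pressure, $f$ is a given force, and $F=(F_1,\dots,F_m)$ is the deformation tensor. The usual model has $m=d$, but any $m$ is allowed. Fix a smooth function $y>0$ in $\Omega$ that equals the distance to $\Gamma$ near $\Gamma$, and put $n=\nabla y$. Points near $\Gamma$ are written $x=x'+yn(x')$ with $x'\in\Gamma$.

Suppose that the $F_j$ are tangent to $\Gamma$. The expected limit $(u^0,F^0,p^0)$ solves \eqref{VE} with $\ep=0$ and the boundary conditions $u^0\cdot n=F^0_j\cdot n=0$. It slips along the wall, and the slip is corrected in a layer where $z=y/\sqrt\ep$ is of order one. We call a smooth function $a(t,x',z)$ a \emph{profile} if, for some smooth $a^\infty(t,x')$, the difference $a-a^\infty$ and all its derivatives decrease rapidly as $z\to\infty$. The profile is \emph{decaying} if $a^\infty=0$. A profile with values in $T\Gamma$ determines the divergence-free vector field
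\[
\wh a=\nabla_a-\Big(\int_0^z\div_\Gamma a\,dz'\Big)\p_z\qquad\text{on }\Gamma\times\mathbb R_+,
\]
where $\nabla_a$ is the covariant derivative on $\Gamma$. The viscoelastic Prandtl system for the tangential profiles $(u^p,F^p)$ is
\begin{equation}\label{Pr}
\begin{cases}
\p_tu^p+\wh{u^p}u^p-\p_z^2u^p=\sum_j\wh{F^p_j}F^p_j+(f|_{\ep=0}-\nabla p^0)_{\tan}|_\Gamma,\\
\p_tF^p_j+\wh{u^p}F^p_j-\wh{F^p_j}u^p=0,\\
u^p|_{z=0}=0,\quad (u^p,F^p)^\infty=(u^0,F^0)|_\Gamma,\quad (u^p,F^p)|_{t=0}=(0,F_{\rm in}|_\Gamma).
\end{cases}
\end{equation}
For a flat wall in two dimensions these are the equations studied by Li, Wang, Xie and Zhang \cite{LWXZ}.

For Newtonian fluids, the unsteady Prandtl expansion has been justified for analytic data by Sammartino and Caflisch \cite{SC}, for vorticity supported away from the wall by Maekawa \cite{M}, and in Gevrey classes by G\'erard-Varet, Maekawa and Masmoudi \cite{GMM}. In Sobolev spaces there are two separate obstructions. The layer equations may be ill-posed \cite{GD}, and in three dimensions monotonicity does not prevent this \cite{LWY}. Moreover, a well-defined layer may be unstable as an approximate solution of the full equations, as Grenier \cite{G} and Grenier and Nguyen \cite{GN} showed.

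A tangential magnetic field can remove both obstructions. Liu, Xie and Yang \cite{LXY1,LXY2} solved the MHD layer equations and justified the expansion for short times, with error $O(\ep^{3/8-})$ in $L^\infty$. Their setting is the half-plane, with resistivity comparable to viscosity, and their proof uses the magnetic stream function and the magnetic diffusion. The layer equations without resistivity were solved in \cite{LWXY}. An instability of three-dimensional MHD layers with degenerate field is given in \cite{ZW}.

For viscoelastic fluids, the inviscid limit is known in the whole plane \cite{CLLM}, and for compressible flows whose deformation tensor is nonsingular at the wall \cite{WX,GWX}. No strong layer appears in these cases. Renardy and Wang \cite{RW} solved a layer model without solvent viscosity. The recent paper \cite{LWXZ} proves Sobolev well-posedness of \eqref{Pr} in the half-plane when $F$ has rank one and a non-degenerate first row. It removes the first obstruction, but the relation between \eqref{Pr} and \eqref{VE} remains formal there. Our purpose is to make this relation rigorous in three dimensions and for curved walls, where there is no stream function. We know of no published result of this kind.

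We take $u_{\rm in}$ and $F_{\rm in}=(b_1,\dots,b_m)$ smooth, divergence free and independent of $\ep$. The force is smooth and may depend smoothly on $\ep\in[0,1]$. Our assumptions are the following.
\begin{itemize}
\item[(H1)] At each $x'\in\Gamma$ the vectors $b_j(x')$ lie in $T_{x'}\Gamma$ and span it.
\item[(H2)] Near $\Gamma$, each Lie bracket $[b_j,b_k]$ is a linear combination of $b_1,\dots,b_m$ with smooth coefficients.
\item[(H3)] The data are compatible: for every $\ep$ and every $k\ge0$, the derivative $\p_t^ku|_{t=0}$ computed from \eqref{VE} vanishes on $\Gamma$.
\end{itemize}
We say that the layer is \emph{subsonic} on $[0,T]$ if
\begin{equation}\label{sub}
|u^p\cdot k|^2<\sum_j|F^p_j\cdot k|^2\qquad\text{for all }(t,x',z)\in[0,T]\times\Gamma\times[0,\infty],\quad 0\ne k\in T_{x'}\Gamma .
\end{equation}
Let $\chi(y)$ be a cut-off equal to $1$ near $\Gamma$ and supported in a thin collar. The layer corrector is
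\[
(u^b,F^b)(t,x)=\chi(y)\big[(u^p,F^p)-(u^p,F^p)^\infty\big](t,x',y/\sqrt\ep).
\]

\begin{theorem}\label{T1}
Assume {\rm(H1)--(H3)}. Suppose that on $[0,T]$ the ideal problem has a smooth solution, and that \eqref{Pr} has a subsonic solution consisting of profiles. Then there are $\ep_0,C,\kappa>0$ with the following property. Let $0<\ep\le\ep_0$, and let $f^\sharp$ be any smooth force that vanishes for $t\le0$ and satisfies $\|f^\sharp\|_{H^{16}((0,T)\times\Omega)}\le\ep^\kappa$. Then \eqref{VE} with force $f+f^\sharp$ has a unique smooth solution $(u^\ep,F^\ep)$ on $[0,T]$, and the error
\[
e^\ep=(u^\ep,F^\ep)-(u^0,F^0)-(u^b,F^b)
\]
satisfies
\begin{equation}\label{main}
\|e^\ep\|_{L^\infty([0,T]\times\Omega)}+\sqrt\ep\,\|\nabla e^\ep\|_{L^\infty([0,T]\times\Omega)}\le C\sqrt\ep .
\end{equation}
\end{theorem}

The hypothesis on the limit problems always holds for a short time.

\begin{theorem}\label{T2}
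Assume {\rm(H1)} and {\rm(H3)}. There is $T_*>0$ such that the ideal problem has a smooth solution on $[0,T_*]$, and \eqref{Pr} has a subsonic solution there. Hence, under {\rm(H1)--(H3)}, the conclusion of Theorem \ref{T1} holds on $[0,T_*]$.
\end{theorem}

\begin{remark}
Estimate \eqref{main} gives the inviscid limit in $L^\infty(0,T;L^2)$ with rate $\ep^{1/4}$. This rate is exact whenever $u^0|_\Gamma\not\equiv0$. It also gives the viscous wall stress, $\ep\p_nu^\ep|_\Gamma=\sqrt\ep\,\p_zu^p|_{z=0}+O(\ep)$. For Newtonian fluids, by contrast, forces of size $\ep^\kappa$ can produce errors of order one, however large $\kappa$ is \cite{GN}.
\end{remark}

\begin{remark}
Given (H1), assumption (H2) holds in each of the following cases.
\begin{itemize}
\item[(a)] $d=2$ and $F_{\rm in}$ has rank one near $\Gamma$. This is the structure in \cite{LWXZ}.
\item[(b)] The $b_j$ commute. This is the usual structural identity for a deformation gradient.
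\item[(c)] Near $\Gamma$, the $b_j$ are tangent to the level sets of a defining function of $\Gamma$. An example in any three-dimensional domain is $b_j=e_j\times\nabla y$.
\item[(d)] $m=d$ and $\det F_{\rm in}$ vanishes exactly to first order on $\Gamma$. Then every vector field tangent to $\Gamma$ is, near $\Gamma$, a smooth combination of the $b_j$.
\end{itemize}
We do not know whether (H2) can be dropped.
\end{remark}

\begin{remark}
Assumption (H3) is the smooth version of the compatibility condition in \cite{LXY2}. It only involves the Taylor series of $f$ at $t=0$, and any $u_{\rm in}$ vanishing on $\Gamma$ admits compatible forces. For an example with a strong layer, let $u^0$ be any smooth, divergence-free, tangent field that vanishes for $t\le0$ and slips for $t>0$. Transport $F_{\rm in}$ by $u^0$, and define $f$ by the ideal equations. This force is independent of $\ep$ and satisfies (H3).
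\end{remark}

\begin{remark}
Condition \eqref{sub} places no restriction on the shear or on the crossflow of the layer. It is the classical threshold at which elastic tension stabilizes a vortex sheet between the velocities $\pm u^p$; see \cite{AH,RH} for elastic shear layers. We do not claim that it is necessary.
\end{remark}

Let us describe the proof. The linearization of \eqref{VE} about the layer contains terms of size $\ep^{-1/2}$, and $F$ has no diffusion. Following Frieman and Rotenberg \cite{FR}, we describe the perturbation by its displacement $\xi$, which solves a wave equation. The good unknowns of \cite{LXY2} play a similar role in two dimensions. We test this equation with the time derivative of $\xi$ in a frame that is at rest on the wall. This multiplier is divergence free, so the pressure drops out, and the resulting energy is positive under \eqref{sub}. The viscous term, however, loses its sign.

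The main step is to restore this sign with a second multiplier, $\frac\ep2\operatorname{curl}(\rho^2\operatorname{curl}\xi)$, where the weight $\rho$ vanishes on the wall. Testing with second derivatives of the displacement is a familiar way to transfer dissipation to the strain; compare \cite{P,LLZ}. The point here is that the weight makes the multiplier compatible with both the pressure and the no-slip condition, and that the two multipliers together are coercive in the whole range \eqref{sub}. This gives an $L^2$ estimate that is uniform in $\ep$. For higher derivatives we only need bounds that are polynomial in $1/\ep$, because the approximate solution can be made accurate to any order.

Section \ref{S2} constructs the approximate solution, and Section \ref{S3} proves its linear stability. Section \ref{S4} contains the nonlinear estimates and the proof of Theorem \ref{T1}. In the Appendix we solve the limit problems and prove Theorem \ref{T2}.

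Throughout, $\delta=\sqrt\ep$. The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $\ip\cdot\cdot$, and $\lesssim$ hides constants independent of $\delta$. A vector field $V$ also denotes the operator $V\cdot\nabla$, and $[V,W]=V\cdot\nabla W-W\cdot\nabla V$.

\section{Construction of the Approximate Solution}\label{S2}

\subsection{Extension to negative times}
By (H3) and Borel's lemma there are $u_*,p_*$, smooth in $(\ep,t,x)$, that have the Taylor series at $t=0$ prescribed by \eqref{VE}, with $\div u_*=0$ and $u_*|_\Gamma=0$. Let $F_*$ be obtained by transporting $F_{\rm in}$ with $u_*$. We define $f$ for $t<0$ so that $(u_*,F_*,p_*)$ solves \eqref{VE} there. The extended force is smooth.

For $t<0$ we extend the viscous solution by $(u_*,F_*,p_*)$, the ideal solution by its value at $\ep=0$, and the layer by $(0,F_{\rm in}|_\Gamma)$. The Taylor coefficients at $t=0$ are determined by the equations, so all these extensions are smooth. From now on $t\in I=[-1,T]$.

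\subsection{Two-scale functions}
Let $\cA$ be the algebra of families
\[
g=\bar g(\delta,t,x)+\tilde g(\delta,t,x,y/\delta),
\]
where $\bar g,\tilde g$ are smooth up to $\delta=0$, and $\tilde g$ decreases rapidly in its last variable $z$, with all derivatives. The \emph{outer part} of $g$ is $g^0=\bar g(0,t,x)$. Its \emph{inner part} is the profile $g^p=\bar g(0,t,x')+\tilde g(0,t,x',z)$. They are the limits of $g$ at the points $x\in\Omega$ and $x'+\delta zn$. We have
\begin{equation}\label{grad}
\nabla g=g_1+\delta^{-1}(\p_z\tilde g)\,n,\qquad g_1\in\cA^d .
\end{equation}
Thus $\p_t$ and $\delta\p_k$ preserve $\cA$, and $\ep\Delta g$ has outer part $0$ and inner part $\p_z^2g^p$. Taylor's formula and the identity $y\tilde g=\delta z\tilde g$ give
\begin{equation}\label{ker}
g^p=0\ \Rightarrow\ g\in yC^\infty+\delta\cA,\qquad\qquad g^p=0\text{ and }g^0=0\ \Rightarrow\ g\in\delta\cA .
\end{equation}
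We use two classes of vector fields:
\[
\cT=\{V\in\cA^d:(V\cdot n)^p=0\},\qquad \cV=\{V\in\cA^d:\div V=0,\ V\cdot n|_\Gamma=0\}.
\]

\begin{lemma}\label{L21}
{\rm(i)} If $V\in\cT$ and $g\in\cA$, then $Vg\in\cA$, $\div V\in\cA$ and $(Vg)^0=V^0g^0$. The class $\cT$ is closed under brackets. If $V\in\cT$ is tangent to $\Gamma$, then $|V\cdot n|\lesssim y$.

{\rm(ii)} We have $\cV\subset\cT$, and $(Vg)^p=\wh{V^p}g^p$ for $V\in\cV$. For vector-valued $g$ with tangential $g^p$, this formula gives the tangential part of $(Vg)^p$.

{\rm(iii)} Let $v^0$ be smooth, divergence free and tangent to $\Gamma$. Let $v^p$ be a tangential profile with limit $v^0|_\Gamma$. Then there is $\Lambda(v^0,v^p)\in\cV$ with these outer and inner parts and with trace $v^p|_{z=0}$ on $\Gamma$. The map $\Lambda$ is linear and local in time.
\end{lemma}

\begin{proof}
For (i), note that $V\cdot n\in yC^\infty+\delta\cA$ by \eqref{ker}. Then \eqref{grad} shows that $Vg,\div V\in\cA$ and that $\nabla(V\cdot n)$ is bounded. Moreover $V$ preserves $y\cA+\delta\cA$, and $[V,W]\cdot n=V(W\cdot n)-W(V\cdot n)$ because $n=\nabla y$.

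In the coordinates $(x',y)$, write $V=(V',V_n)$ and $dx=\cJ\,dx'dy$, where $\cJ|_{y=0}=1$. If $V\in\cV$, then
\begin{equation}\label{Vn}
V_n=-\cJ^{-1}\int_0^y\div_\Gamma(\cJ V')\,dy .
\end{equation}
Hence $\delta^{-1}V_n(x'+\delta zn)\to-\int_0^z\div_\Gamma V^p$, which gives (ii).

For (iii), put $A=\delta\int_0^{y/\delta}(v^p-v^0|_\Gamma)\,dz$ and take
\[
\Lambda=v^0+\cJ^{-1}\big(\p_y(\chi A),-\div_\Gamma(\chi A)\big).\qedhere
\]
\end{proof}

\subsection{Iteration scheme}
The correctors solve the linearized ideal system
\begin{equation}\label{LO}
\begin{cases}
\p_tv^0+u^0\cdot\nabla v^0+v^0\cdot\nabla u^0-\sum_j(F^0_j\cdot\nabla h^0_j+h^0_j\cdot\nabla F^0_j)+\nabla q^0=-r^0,\\
\p_th^0_j+[u^0,h^0_j]+[v^0,F^0_j]=-r^0_j,
\end{cases}
\end{equation}
with $v^0,h^0_j$ divergence free and tangent to $\Gamma$, and the linearized layer system
\begin{equation}\label{LI}
\begin{cases}
\p_tv^p+\wh{u^p}v^p+\wh{v^p}u^p-\sum_j(\wh{F^p_j}h^p_j+\wh{h^p_j}F^p_j)-\p_z^2v^p=-(r^p+\nabla q^0|_\Gamma)_{\tan},\\
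\p_th^p_j+\wh{u^p}h^p_j-\wh{h^p_j}u^p+\wh{v^p}F^p_j-\wh{F^p_j}v^p=-r^p_j,\\
v^p|_{z=0}=0,\qquad(v^p,h^p)^\infty=(v^0,h^0)|_\Gamma .
\end{cases}
\end{equation}

\begin{lemma}\label{L22}
Let $r\in\cA^d$ and $r_j\in\cV$ vanish for $t\le0$. Then \eqref{LO} has a smooth solution on $I$, and \eqref{LI} has a solution on $I$ consisting of profiles. Both vanish for $t\le0$.
\end{lemma}

The proof is in the Appendix.

\begin{proposition}\label{P23}
For every $M\ge1$ there are $U,B_j\in\cV$ and $P\in\cA$ with the following properties. They equal $u_*,F_{*j},p_*$ for $t\le0$, and $U|_\Gamma=0$. The outer and inner parts of $(U,B)$ are $(u^0,F^0)$ and $(u^p,F^p)$. The residuals
\[
R=\p_tU+U\cdot\nabla U+\nabla P-\ep\Delta U-\sum_jB_j\cdot\nabla B_j-f,\qquad R_j=\p_tB_j+[U,B_j]
\]
belong to $\delta^M\cA^d$.
\end{proposition}

\begin{proof}
Start from
\[
U=u_*+\Lambda(u^0-u_*^0,u^p),\quad B_j=F_{*j}+\Lambda\big(F_j^0-F_{*j}^0,\,F_j^p-F^0_{*j}|_\Gamma\big),\quad P=p_*+p^0-p_*^0 .
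\]
The residuals vanish for $t\le0$. By Lemma \ref{L21} and the limit equations, the following holds with $k=0$:
\begin{equation}\label{step}
R=\delta^kr,\quad R_j=\delta^kr_j,\qquad r^0=r_j^0=0,\quad r^p_{\tan}=r_j^p=0 .
\end{equation}
Whenever \eqref{step} holds, $r^p\cdot n$ is a decaying profile. Adding $\delta^{k+1}\chi\int_{y/\delta}^\infty r^p\cdot n\,dz$ to $P$ removes it. By \eqref{ker}, all residuals then lie in $\delta^{k+1}\cA^d$.

Conversely, suppose that $R=\delta^kr$ and $R_j=\delta^kr_j$, with $k\ge1$ and $r,r_j\in\cA^d$. Then $r_j\in\cV$, and Lemma \ref{L22} applies. Add $\delta^k\big(\Lambda(v^0,v^p),\Lambda(h_j^0,h_j^p),q^0\big)$ to $(U,B_j,P)$. The terms that are quadratic in this corrector lie in $\delta^{2k}\cA^d$. The linear terms yield \eqref{step}, by \eqref{LO} and \eqref{LI}. Induction on $k$ finishes the proof.
\end{proof}

\section{Linear Stability}\label{S3}

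Fix $(U,B)$ as in Proposition \ref{P23}, and write $D=\p_t+U\cdot\nabla$ and $B\xi=(B_1\xi,\dots,B_m\xi)$. This section is devoted to the following estimate.

\begin{proposition}\label{P31}
Let $T'\le T$. Let $\xi$ be a smooth divergence-free field that vanishes on $\Gamma$ and for $t\le0$. Suppose that $v=\p_t\xi+[U,\xi]$ and $\tilde h_j=[B_j,\xi]$ satisfy
\begin{equation}\label{lin}
Dv+v\cdot\nabla U-\sum_j(B_j\cdot\nabla\tilde h_j+\tilde h_j\cdot\nabla B_j)-\ep\Delta v+\nabla q=\phi\qquad\text{on }[0,T'].
\end{equation}
Then, for small $\delta$, we have $\sup_{[0,T']}\|v\|\lesssim\int_0^{T'}\|\phi\|\,dt$.
\end{proposition}

Put $w=D\xi$, so that $v=w-\xi\cdot\nabla U$. A direct computation gives
\[
Dv+v\cdot\nabla U=D^2\xi-\xi\cdot\nabla(DU),\qquad B_j\cdot\nabla\tilde h_j+\tilde h_j\cdot\nabla B_j=B_j^2\xi-\xi\cdot\nabla(B_j\cdot\nabla B_j).
\]
Therefore \eqref{lin} is the wave equation
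\begin{equation}\label{wave}
D^2\xi-\sum_jB_j^2\xi-\ep\Delta v+\nabla q=\xi\cdot\nabla G+\phi,\qquad G=DU-\sum_jB_j\cdot\nabla B_j\in\cA^d .
\end{equation}

\subsection{Choice of the frame}
By \eqref{sub}, the tensor $\sigma^p=\sum_jF_j^p\otimes F_j^p$ is uniformly positive on $T\Gamma$. The profiles $\mu_j^p=F_j^p\cdot(\sigma^p)^{-1}u^p$ satisfy
\[
\sum_j\mu_j^pF_j^p=u^p,\qquad \sum_j|\mu_j^p|^2=u^p\cdot(\sigma^p)^{-1}u^p\le\theta_0^2<1,\qquad\mu^p|_{z=0}=0 .
\]
Assumption (H2) is transported by the ideal flow. Hence it holds for the $F_j^0$ in a fixed collar for all $t\in I$, and we take $\chi$ supported in this collar. Set
\[
\mu_j=\chi\mu_j^p(t,x',y/\delta),\qquad c=u^0-\sum_j\mu_j^0F_j^0,\qquad W=U-c .
\]
The field $c$ is smooth and independent of $\delta$. Both $c$ and $W\in\cT$ vanish on $\Gamma$. The field $W-\sum_j\mu_jB_j$ has zero outer and inner parts, so
\begin{equation}\label{W}
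W=\sum_j\mu_jB_j+\delta W',\qquad W'\in\cA^d,\quad W'|_\Gamma=0 .
\end{equation}
Fix $\theta\in(\theta_0,1)$ and put $\rho=\tanh(Ky/\delta)$. Since $|\mu|\le\min(\theta_0,Cy/\delta)$, we can choose $K$ so that
\begin{equation}\label{rho}
|\mu|\le\theta\rho,\qquad |W'|+|D\rho|+|B_j\rho|+|W\rho|\lesssim\rho .
\end{equation}
The second bound follows from $|\nabla W'|\lesssim\delta^{-1}$ and Lemma \ref{L21}(i).

The energy, the dissipation, and the lower-order part of the energy are
\[
\cE=\|w\|^2+\|B\xi\|^2+\ep^2\|\rho\nabla^2\xi\|^2+L^2,\quad
\cD=\ep\|\nabla w\|^2+\ep\|\rho\nabla B\xi\|^2,\quad L^2=\|\xi\|^2+\ep\|\nabla\xi\|^2 .
\]
We abbreviate $\cR=\cE+(\cE\cD)^{1/2}$.

\subsection{Derivatives controlled by the energy}
Let $\cG$ be the set of $V\in\cT$ whose outer part is a smooth linear combination of the $F_j^0$. It contains $B_j$, $W$ and $\delta\p_k$.

\begin{lemma}\label{L32}
{\rm(i)} The brackets $[D,B_j]$, $[D,W]$ and $[B_j,W]$ belong to $\cG$. So do $[D,\delta\p_k]$ and $[V,\delta\p_k]$ for $V\in\cT$.

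{\rm(ii)} Each $V\in\cG$ has the form $\sum_j\lambda_jB_j+\delta V'$ with $\lambda_j\in\cA$ and $V'\in\cA^d$. Consequently
\begin{equation}\label{G1}
\|V\xi\|\lesssim\|B\xi\|+\delta\|\nabla\xi\|,\qquad \|\rho\,\delta\nabla V\xi\|+\|\rho V\delta\nabla\xi\|\lesssim(\cE+\cD)^{1/2}.
\end{equation}
The first inequality holds for any smooth $\xi$.

{\rm(iii)} For $g\in\cA$ and any smooth $\xi$ there is an identity
\begin{equation}\label{G2}
\delta(\p_k\xi)\cdot\nabla g=\sum_iA_iV_i\xi+A\div\xi,
\end{equation}
with finitely many $V_i\in\cG$ and coefficients $A_i,A$ in $\cA$. For $\xi$ as in Proposition \ref{P31},
\begin{equation}\label{G3}
\|\xi\cdot\nabla g\|+\delta\|\nabla(\xi\cdot\nabla g)\|\lesssim\cE^{1/2},\qquad\ep\|\rho\Delta(\xi\cdot\nabla g)\|\lesssim(\cE+\cD)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
(i) All these brackets lie in $\cT$, so we only need their outer parts. These vanish for $[D,B_j]$ and for the brackets with $\delta\p_k$. Since $W^0=\sum_k\mu_k^0F_k^0$, we have
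\[
[D,W]^0=\sum_k(\p_t\mu_k^0+u^0\cdot\nabla\mu_k^0)F_k^0,\qquad[B_j,W]^0=\sum_k\big((F_j^0\cdot\nabla\mu_k^0)F_k^0+\mu_k^0[F_j^0,F_k^0]\big).
\]
The last term is covered by (H2), which is used nowhere else.

(ii) After subtracting a smooth combination of the $B_j$, we may assume $V^0=0$. Then $V^p$ is a decaying tangential profile. Take $\lambda_j=\chi F_j^p\cdot(\sigma^p)^{-1}V^p$ and use \eqref{ker}. The bounds \eqref{G1} follow from this representation and from (i).

(iii) Let $\nabla^\tau=\nabla-n\p_n$ in the collar. There
\[
n\cdot\p_k\xi=n\cdot\nabla_k^\tau\xi+n_k\Big(\div\xi-\sum_i\nabla_i^\tau\xi_i\Big).
\]
The fields $\chi(\p_z\tilde g)\nabla_i^\tau$ belong to $\cG$, and $(1-\chi)\p_z\tilde g\in\delta\cA$. Hence \eqref{grad} gives \eqref{G2}.

Now let $\div\xi=0$. Then \eqref{G2} says that
\[
\delta\p_k(\xi\cdot\nabla g)=\xi\cdot\nabla(\delta\p_kg)+\sum_iA_iV_i\xi .
\]
We apply this once and twice, and use \eqref{G1}. This reduces \eqref{G3} to the bound $\|\xi\cdot\nabla g\|\lesssim\cE^{1/2}$ for all $g\in\cA$. By \eqref{grad}, it suffices to bound $\delta^{-1}(1+z)^{-2}\xi\cdot n$ in a thin collar, where $z=y/\delta$. Hardy's inequality and \eqref{Vn} give
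\[
\|\delta^{-1}(1+z)^{-2}\xi\cdot n\|\lesssim\|(1+z)^{-1}\p_y(\cJ\xi\cdot n)\|\lesssim\|(1+z)^{-1}\nabla^\tau\xi\|+\|\xi\|,
\]
with norms taken over the collar. There $B_j=F_j^p+O(y+\delta)$ and $|B_j\cdot n|\lesssim y$. By the positivity of $\sigma^p$, this gives $|\nabla^\tau\xi|\lesssim|B\xi|+y|\nabla\xi|$. Since $y/(1+z)\le\delta$, the bound follows.
\end{proof}

\subsection{The first multiplier}
Define
\[
\cM=\p_t\xi+[c,\xi]+(\div c)\xi=w-W\xi+\mathsf C\xi,
\]
where the matrix $\mathsf C$ is smooth and independent of $\delta$. The field $[c,\xi]+(\div c)\xi$ is the divergence of an antisymmetric tensor. Thus $\div\cM=0$. Also $\cM|_\Gamma=0$ and $\|\cM\|\lesssim\cE^{1/2}$.

\begin{lemma}\label{L33}
The functional $\cF_1=\frac12\|w\|^2+\frac12\|B\xi\|^2-\ip w{W\xi}+\ip w{\mathsf C\xi}$ satisfies
\[
\frac{d\cF_1}{dt}+\ep\|\nabla w\|^2-\ep\sum_j\ip{\nabla w}{\mu_j\nabla B_j\xi}=\ip\phi\cM+O(\cR).
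\]
\end{lemma}

\begin{proof}
Pair \eqref{wave} with $\cM$. The pressure drops out, and $\ip{\xi\cdot\nabla G}\cM=O(\cE)$ by \eqref{G3}. It remains to compute
\[
I_1=\ip{Dw}\cM,\qquad I_2=-\sum_j\ip{B_j^2\xi}\cM,\qquad I_3=\ep\ip{\nabla v}{\nabla\cM}.
\]
The fields $U,B_j,W$ are tangent to $\Gamma$. The first two are divergence free, and $\div W$ is bounded. Integrating by parts, we find
\begin{align*}
I_1&=\frac d{dt}\Big(\tfrac12\|w\|^2-\ip w{W\xi}+\ip w{\mathsf C\xi}\Big)+\ip w{Ww+[D,W]\xi-D(\mathsf C\xi)},\\
I_2&=\frac12\frac d{dt}\|B\xi\|^2+\sum_j\ip{B_j\xi}{-[D,B_j]\xi-WB_j\xi-[B_j,W]\xi+B_j(\mathsf C\xi)}.
\end{align*}
In both lines the remaining terms are $O(\cE)$, by Lemma \ref{L32}(i) and \eqref{G1}.

For $I_3$, we use \eqref{G3}, \eqref{W} and \eqref{rho}. Up to errors of size $\cE^{1/2}$ in $L^2$, they give
\[
\delta\nabla v=\delta\nabla w,\qquad\delta\nabla\cM=\delta\nabla w-\sum_j\mu_j\,\delta\nabla B_j\xi .
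\]
In particular, the term $\ep W'\cdot\nabla\p_k\xi$ is such an error, because $|W'|\lesssim\rho$. The main terms here are $O(\cD^{1/2})$ in $L^2$, so the errors contribute $O(\cR)$ to $I_3$.
\end{proof}

\subsection{The second multiplier}
The field with components $-\ep\sum_k\p_k\big(\rho^2(\p_k\xi_i-\p_i\xi_k)\big)$ is divergence free and vanishes on $\Gamma$. Since $\div\xi=0$, it equals $\cS\xi$, where
\[
\cS=-\ep\rho^2\Delta+\rho\sum_kA_k\,\delta\p_k
\]
and the $A_k$ are matrices with entries in $\cA$. Clearly $\|\cS\xi\|\lesssim\cE^{1/2}$.

\begin{lemma}\label{L34}
The functional $\cF_2=\ip w{\cS\xi}+\frac12\ep^2\|\rho\Delta\xi\|^2$ satisfies
\[
\frac{d\cF_2}{dt}+\ep\|\rho\nabla B\xi\|^2-\ep\|\rho\nabla w\|^2=\ip\phi{\cS\xi}+O(\cR).
\]
\end{lemma}

\begin{proof}
We need two facts. First, since $\rho|_\Gamma=0$, every smooth $\psi$ satisfies
\[
\ip\psi{\cS\psi}=\ep\|\rho\nabla\psi\|^2+O(\|\psi\|\,\delta\|\rho\nabla\psi\|).
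\]
Second, let $Y$ be $D$ or $B_j$. Then $[Y,\ep\Delta]=\sum_k(V_k\,\delta\p_k+\delta\p_kV_k)$, where $V_k=[Y,\delta\p_k]\in\cG$. By \eqref{G1} and \eqref{rho},
\begin{equation}\label{comm}
\|\rho[Y,\ep\Delta]\xi\|+\|[Y,\cS]\xi\|\lesssim(\cE+\cD)^{1/2}.
\end{equation}

Now pair \eqref{wave} with $\cS\xi$. Again the pressure drops out, and $\xi\cdot\nabla G$ contributes $O(\cE)$. The inertial and elastic terms are
\begin{align*}
J_1&=\ip{Dw}{\cS\xi}=\frac d{dt}\ip w{\cS\xi}-\ip w{\cS w+[D,\cS]\xi}=\frac d{dt}\ip w{\cS\xi}-\ep\|\rho\nabla w\|^2+O(\cR),\\
J_2&=-\sum_j\ip{B_j^2\xi}{\cS\xi}=\sum_j\ip{B_j\xi}{\cS B_j\xi+[B_j,\cS]\xi}=\ep\|\rho\nabla B\xi\|^2+O(\cR).
\end{align*}
The viscous term is
\[
J_3=-\ep\ip{\Delta v}{\cS\xi}=\ip{\rho\,\ep\Delta v}{\rho\,\ep\Delta\xi}+\sum_k\ip{\delta\nabla v}{\delta\nabla(\rho A_k\,\delta\p_k\xi)}.
\]
The last sum is $O(\cR)$. In the first term we write
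\[
\ep\Delta v=D(\ep\Delta\xi)-[D,\ep\Delta]\xi-\ep\Delta(\xi\cdot\nabla U).
\]
By \eqref{comm}, \eqref{G3} and $|D\rho|\lesssim\rho$, we get $J_3=\frac12\frac d{dt}\ep^2\|\rho\Delta\xi\|^2+O(\cR)$. Adding $J_1$, $J_2$ and $J_3$ gives the claim.
\end{proof}

\subsection{Proof of Proposition \ref{P31}}
Let $\cF=\cF_1+\frac12\cF_2+K'L^2$, where $K'$ is a large constant. Since $[D,\delta\p_k]\in\cG$, we have $\frac d{dt}L^2=O(\cR)$. By \eqref{rho} and $\rho\le1$, the dissipative terms in Lemmas \ref{L33} and \ref{L34} add up to at least
\[
\frac\ep2\|\nabla w\|^2-\theta\ep\|\nabla w\|\,\|\rho\nabla B\xi\|+\frac\ep2\|\rho\nabla B\xi\|^2\ge\frac{1-\theta}2\,\cD .
\]
By Young's inequality,
\begin{equation}\label{Fineq}
\frac{d\cF}{dt}\lesssim\cE+\|\phi\|\,\cE^{1/2}.
\end{equation}

It remains to show that $\cF$ is comparable to $\cE$. Put $\psi=\ep\rho^2\Delta\xi$, so that $\cS\xi=-\psi+O(L)$ in $L^2$. The fields $W\xi$ and $\psi$ are almost orthogonal. Indeed, $[\delta\p_k,W]\in\cG$ and $\div(\rho^2W)$ is bounded, so
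\[
\ip{W\xi}\psi=-\frac\ep2\int_\Omega\rho^2\,W\cdot\nabla|\nabla\xi|^2\,dx+O(\cE^{1/2}L)=O(\cE^{1/2}L).
\]
Completing the square gives
\begin{align*}
\cF_1+\tfrac12\cF_2={}&\tfrac12\|w-W\xi-\tfrac12\psi\|^2+\tfrac12\big(\|B\xi\|^2-\|W\xi\|^2\big)\\
&+\tfrac14\ep^2\|\rho\Delta\xi\|^2-\tfrac18\|\psi\|^2+O(\cE^{1/2}L).
\end{align*}
Here $\|W\xi\|\le\theta\|B\xi\|+CL$ by \eqref{W}, and $\|\psi\|\le\ep\|\rho\Delta\xi\|$. Two integrations by parts give $\ep\|\rho\nabla^2\xi\|\lesssim\ep\|\rho\Delta\xi\|+L$. Hence $\cF\simeq\cE$ once $K'$ is large.

Gronwall's inequality applied to \eqref{Fineq} now bounds $\cE^{1/2}$ by $C\int_0^{T'}\|\phi\|\,dt$. Finally $\|v\|\lesssim\cE^{1/2}$ by \eqref{G3}. \qed

\section{Nonlinear Stability}\label{S4}

For fixed $\ep$, problem \eqref{VE} with force $f+f^\sharp$ has a unique smooth solution $(u,F,p)$ on a maximal time interval. It can be continued as long as $(u,F)$ stays bounded in $H^{15}$. This follows from the usual iteration between the Stokes problem and the transport equation; see \cite{GS,LZ}. Let $T'\le T$ lie in this interval, and put
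\[
v=u-U,\qquad h_j=F_j-B_j .
\]
Both vanish for $t\le0$. We take $\kappa=M/2$, so that $\|f^\sharp\|_{H^{16}}\le\delta^M$.

Give the derivative $\p_t^i\p_x^\beta$ the weight $2i+|\beta|$. For even $l$, let $\cH^l$ be the space of functions whose derivatives of weight at most $l$ lie in $L^2((-1,T')\times\Omega)$. We use the following standard facts, which are uniform in $T'\in[0,T]$.
\begin{itemize}
\item The $\cH^l$ norm controls the $L^\infty_tH^{l-1}$ norm, and all derivatives of weight at most $l-3$ pointwise.
\item A derivative of $g$ of weight $k\le l$ has $L^2$ norm at most $C\|g\|_{\cH^0}^{1-k/l}\|g\|_{\cH^l}^{k/l}$.
\end{itemize}

In this section $A\preceq A'$ means $A\le C\delta^{-a}A'$. The constant $C$ may depend on $M$, but the exponent $a$ is absolute. For instance, each fixed derivative of $U$ or $B$ is $\preceq1$. We make the bootstrap assumption
\begin{equation}\label{boot}
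\|v\|_{\cH^{14}}\le\delta^\ell,
\end{equation}
where $\ell$ and $M\ge\ell$ are large numbers to be chosen. Put $N=1+\|u\|_{\cH^{16}}$.

Under \eqref{boot}, all derivatives of $u$ of weight at most $11$ are $\preceq1$ pointwise. In every product that arises below from the Leibniz and chain rules, the total order is so low that at most one factor lacks such a pointwise bound. We estimate that factor in $L^2$.

\subsection{Estimates of the flow map}
Let $X$ be the flow of $u$ with $X(0)=\mathrm{id}$. It preserves volume and fixes $\Gamma$ pointwise, and $F_j\circ X=b_j\cdot\nabla X$.

\begin{lemma}\label{L41}
Under \eqref{boot}, the derivatives of $X^{\pm1}$ of order at most $11$ are $\preceq1$ pointwise, and
\begin{equation}\label{X}
\|X^{\pm1}\|_{L^\infty_tH^{16}}\preceq N,\qquad\|X^{\pm1}\|_{L^\infty_tH^{15}}\preceq N^{15/16}.
\end{equation}
If $V$ is $u$ or $U$, if $k\le3$, and if $g$ vanishes for $t\le0$, then
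\begin{equation}\label{tr}
\|g\|_{L^\infty_tH^k}\preceq\|\p_tg+[V,g]\|_{L^1_tH^k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ solve $\dot\zeta=\zeta\cdot\nabla u$ along a trajectory, and put $\zeta_n=\zeta\cdot n$. Then $\dot y=u\cdot n$ and $\dot\zeta_n=\zeta\cdot\nabla(u\cdot n)$. We have $U\cdot n\in yC^\infty+\delta\cA$ and $|v|+|\nabla v|\lesssim\delta$. Hence \eqref{grad} gives
\[
|\dot y|\lesssim y+\delta,\qquad|\dot\zeta_n|\lesssim|\zeta_n|+(y+\delta)|\zeta|,\qquad|\dot\zeta|\lesssim|\zeta|+\frac{|\zeta_n|}{y+\delta}.
\]
So $|\zeta|+|\zeta_n|/(y+\delta)$ changes by at most a constant factor on $I$. The propagator of the equation for $\zeta$ is therefore $O(\delta^{-1})$.

Each derivative $\p^\beta X$ solves the same equation, with a source made of derivatives of $u$ of order at most $|\beta|$ and of lower derivatives of $X$. Induction on $|\beta|$ gives the pointwise bounds and the first part of \eqref{X}. The bounds for $X^{-1}$ follow from the chain rule, and the second part of \eqref{X} follows by interpolation. The pointwise bounds hold for the flow of $U$ as well. Integrating along the flow gives \eqref{tr}.
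\end{proof}

Since $\p_th_j+[u,h_j]=[B_j,v]-R_j$, estimate \eqref{tr} yields
\begin{equation}\label{h}
\|h\|_{L^\infty_tH^3}\preceq\|v\|_{\cH^4}+\delta^M .
\end{equation}
We take $\ell$ so large that this implies $\|h\|_{L^\infty_tW^{1,\infty}}\lesssim\delta$.

\subsection{Tangential estimates}
Fix smooth vector fields $Z_i$ tangent to $\Gamma$ that generate all such fields.

\begin{lemma}\label{L42}
Under \eqref{boot}, $\sum_{|\alpha|\le16}\|Z^\alpha X\|_{L^\infty_tL^2}\preceq N^{31/32}$.
\end{lemma}

\begin{proof}
Let $|\alpha|=15$ and $\eta=(Z^\alpha(X-\mathrm{id}))\circ X^{-1}$. By \eqref{X}, it suffices to prove $\|\nabla\eta\|\preceq N^{31/32}$. Note that $\eta$ vanishes on $\Gamma$ and at $t=0$. Write $D_u=\p_t+u\cdot\nabla$. The identity $\det\nabla X=1$ expresses $\div\eta$ through derivatives of $X$ of order at most $15$. Thus
\begin{equation}\label{low}
\|\eta\|_{L^\infty_tL^2}+\|\div\eta\|_{L^\infty_tL^2}+\|D_u\eta\|_{L^2_tL^2}\preceq N^{15/16},\qquad\|\nabla\eta\|_{L^\infty_tL^2}+\|D_u\eta\|_{L^\infty_tL^2}\preceq N .
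\end{equation}
Normalize $p$ to have mean zero. The momentum equation gives $\|p\|_{L^2_tH^{15}}\preceq N$, and shows that the derivatives of $p$ of order at most $10$ are $\preceq1$ pointwise.

In Lagrangian variables the momentum equation reads
\[
\p_t^2X-\sum_j(b_j\cdot\nabla)^2X+(\nabla p-\ep\Delta u-f-f^\sharp)\circ X=0 .
\]
Apply $Z^\alpha$ and return to Eulerian variables. We keep the time derivative and the terms with $17$ derivatives on $X$ or $\p_tX$, or $16$ derivatives on $p\circ X$. This gives
\begin{equation}\label{eta}
D_u^2\eta-\sum_j(F_j\cdot\nabla)^2\eta-\ep\Delta D_u\eta+\ep\Delta\eta\cdot\nabla u+\nabla\pi=r,
\end{equation}
where $\pi=(Z^\alpha(p\circ X))\circ X^{-1}$ and $\|\pi\|_{L^2_tL^2}+\|r\|_{L^2_tL^2}\preceq N$. The fourth term of \eqref{eta} is the top-order part of the commutator of $Z^\alpha$ with the Eulerian Laplacian.

Pair \eqref{eta} with $\eta$ and integrate by parts:
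\begin{align*}
&\frac d{dt}\Big(\frac\ep2\|\nabla\eta\|^2+\ip{D_u\eta}\eta\Big)+\sum_j\|F_j\cdot\nabla\eta\|^2=\ep\sum_k\ip{\p_k\eta\cdot\nabla u-\p_ku\cdot\nabla\eta}{\p_k\eta}+K_0,\\
&K_0=\|D_u\eta\|^2+\ip\pi{\div\eta}+\ip r\eta+\ep\sum_k\ip{\p_k\eta\cdot\nabla\p_ku}\eta .
\end{align*}
By \eqref{low}, both $\int|K_0|\,dt$ and $\sup|\ip{D_u\eta}\eta|$ are $\preceq N^{31/16}$.

The first sum on the right must be estimated without any loss in $\delta$. We use $\delta\p_kU\in\cG$, the first bound in \eqref{G1}, identity \eqref{G2}, and $|\nabla v|+|h|\lesssim\delta$. They show that this sum is at most
\[
C\delta\|\nabla\eta\|\Big(\sum_j\|F_j\cdot\nabla\eta\|+\delta\|\nabla\eta\|+\|\div\eta\|\Big),
\]
with $C$ independent of $\delta$. We absorb the terms $\|F_j\cdot\nabla\eta\|^2$ and apply Gronwall's inequality. The result is $\ep\|\nabla\eta\|^2\preceq N^{31/16}$.
\end{proof}

\subsection{Estimates of normal derivatives}

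\begin{lemma}\label{L43}
Under \eqref{boot} and for small $\delta$, we have $N\preceq1$.
\end{lemma}

\begin{proof}
We use the standard estimate for the Stokes problem with viscosity $\ep$, obtained by differentiating in time and applying stationary Stokes regularity. Since $u=u_*$ for $t\le0$, it gives
\[
N\preceq1+\|u\cdot\nabla u\|_{\cH^{14}}+\sum_j\|F_j\cdot\nabla F_j\|_{\cH^{14}} .
\]
The first norm is $\preceq N^{15/16}$. In the second, we eliminate time derivatives of $F_j$ with the transport equation. Each such substitution replaces $\p_t$, which has weight two, by a single spatial derivative. So the terms containing a time derivative are also $\preceq N^{15/16}$. Since $F_j\cdot\nabla F_j=((b_j\cdot\nabla)^2X)\circ X^{-1}$, we obtain
\begin{equation}\label{N}
N\preceq N^{15/16}+\sum_j\|(b_j\cdot\nabla)^2X\|_{L^2_tH^{14}} .
\end{equation}

The fields $b_j$ are tangent to $\Gamma$. We claim that, for $0<\lambda<1$ and an absolute exponent $a$,
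\begin{equation}\label{interp}
\|(b_j\cdot\nabla)^2X\|_{H^{14}}\lesssim\lambda\|X\|_{H^{16}}+\lambda^{-a}\sum_{|\alpha|\le16}\|Z^\alpha X\| .
\end{equation}
In a boundary chart, the left side is bounded by
\[
\|\nabla_{x'}\nabla^{15}X\|+\|y\nabla^{16}X\|+\|X\|_{H^{15}} .
\]
For the first term, interpolate between $H^{16}$ and $L^2_yH^{16}_{x'}$. For the third, interpolate between $H^{16}$ and $L^2$. For the second, treat the regions $y<\lambda$ and $y>\lambda$ separately, and write $\p_y=y^{-1}(y\p_y)$ in the latter. Away from $\Gamma$ the $Z_i$ span all directions. This proves \eqref{interp}.

Combining \eqref{N}, \eqref{interp}, \eqref{X} and Lemma \ref{L42}, we get $N\preceq\lambda N+\lambda^{-a}N^{31/32}$. We choose $\lambda$ to be a large absolute power of $\delta$, so that the first term is absorbed. Since $N$ is finite, it follows that $N\preceq1$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
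Assume \eqref{boot}, and put $A=\|v\|_{\cH^0}\le\delta^\ell$. By Lemma \ref{L43} and interpolation,
\begin{equation}\label{A}
\|v\|_{\cH^4}\preceq A^{3/4},\qquad\|v\|_{\cH^{14}}\preceq A^{1/8}.
\end{equation}
Let $\xi$ solve $\p_t\xi+[U,\xi]=v$ with $\xi=0$ for $t\le0$. Then $\div\xi=0$, and $\xi|_\Gamma=0$ because $U$ and $v$ vanish on $\Gamma$. By the Jacobi identity, $g_j=h_j-[B_j,\xi]$ satisfies
\[
\p_tg_j+[U,g_j]=-R_j-[v,h_j]-[R_j,\xi].
\]
Hence \eqref{tr} and \eqref{h} give $\|g_j\|_{L^\infty_tH^1}\preceq\delta^M+\|v\|_{\cH^4}^2$.

Subtracting the equations for $u$ and $U$ gives \eqref{lin}, with
\[
\phi=f^\sharp-R-v\cdot\nabla v+\sum_j\big(h_j\cdot\nabla h_j+B_j\cdot\nabla g_j+g_j\cdot\nabla B_j\big).
\]
Thus $\|\phi\|_{L^1_tL^2}\preceq\delta^M+\|v\|_{\cH^4}^2$. Proposition \ref{P31} and \eqref{A} yield
\[
A\preceq\delta^M+A^{3/2}.
\]

All exponents hidden in $\preceq$ are absolute. We first fix $\ell$ so large that $A\le\delta^\ell$ allows us to absorb the last term. Then $A\preceq\delta^M$ and $\|v\|_{\cH^{14}}\preceq\delta^{M/8}$. We next fix $M$ so large that $\|v\|_{\cH^{14}}\le\frac12\delta^\ell$ for small $\delta$. This improves \eqref{boot}.

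The left side of \eqref{boot} is continuous in $T'$ and vanishes at $T'=0$. So \eqref{boot} holds as long as the solution exists in $[0,T]$. Lemma \ref{L43} and \eqref{X} bound $(u,F)$ in $H^{15}$, so the solution exists on all of $[0,T]$.

By \eqref{boot} and \eqref{h}, $(v,h)=O(\delta)$ in $L^\infty_tW^{1,\infty}$. Finally, $(U,B)-(u^0,F^0)-(u^b,F^b)$ has zero outer and inner parts. By \eqref{ker} its entries lie in $\delta\cA$, and \eqref{main} follows. \qed

\appendix
\section{Solvability of the Limit Problems}

We prove Lemma \ref{L22} and Theorem \ref{T2}. Assumption (H2) is not needed here.

\subsection{The ideal problems}\label{A1}
Let $\mathbb P$ be the Leray projection and $\mathbb Q=1-\mathbb P$. Let $a,b$ be divergence free and tangent to $\Gamma$. Then $\mathbb Q(a\cdot\nabla b)$ is the gradient of the solution of a Neumann problem with data $\sum\p_ia_k\p_kb_i$ and $-(a\cdot\nabla n)\cdot b$. Therefore
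\[
\|\mathbb Q(a\cdot\nabla b)\|_{H^s}\lesssim\|a\|_{H^s}\|b\|_{H^s},\qquad s\ge3 .
\]
Given divergence-free tangent coefficients $u,F_j$ and sources $\varphi,\varphi_j$, consider
\[
\p_tv+\mathbb P\Big(u\cdot\nabla v-\sum_jF_j\cdot\nabla h_j\Big)=\varphi,\qquad\p_th_j+\mathbb P(u\cdot\nabla h_j-F_j\cdot\nabla v)=\varphi_j .
\]
As in \cite{KL}, replace $\mathbb P(u\cdot\nabla v)$ by $u\cdot\nabla v-\mathbb Q(u\cdot\nabla\mathbb Pv)$, and treat the other terms in the same way. The result is a bounded perturbation in $H^s$ of a symmetric hyperbolic system whose boundary matrix vanishes. It is therefore solvable in every $H^s$, with the usual estimates and without boundary conditions. The norm of $\mathbb Q(v,h)$ in $L^2$ is conserved, so the constraints propagate.

System \eqref{LO} differs from this one by terms that are bounded in $H^s$, which proves the first half of Lemma \ref{L22}. Picard iteration on the coefficients gives a local smooth solution of the nonlinear ideal problem, exactly as for ideal MHD \cite{S}.

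\subsection{A linear hyperbolic-parabolic system}
On $\Gamma\times\mathbb R_+$, let $\mathcal Z$ stand for $\p_t$, $z\p_z$, and finitely many covariant derivatives spanning $T\Gamma$. A coefficient is \emph{admissible} if it is bounded together with all its derivatives by $\mathcal Z$ and $\p_z$. Let
\[
D=\p_t+\nabla_a+\beta z\p_z,\qquad\mathcal B_j=\nabla_{a_j}+\beta_jz\p_z .
\]
For $V=(w,k)$ we consider
\begin{equation}\label{HP}
\begin{cases}
\nu_0\big(Dw-\sum_j\mathcal B_jk_j\big)-\p_z(\nu_1\p_zw+A_1k)=A_2V+\varphi_0+\p_z\varphi_1,\qquad w|_{z=0}=0,\\
Dk-\mathcal Bw=A_3\p_zw+A_4V+\varphi_2 .
\end{cases}
\end{equation}
All coefficients are admissible, and the scalars $\nu_0,\nu_1$ are bounded below by a positive constant. Besides $k_1,\dots,k_m$, the vector $k$ may have further components, for which the entry of $\mathcal B$ is zero.

For $\gamma\ge1$ and a weight exponent $r\ge0$, let $\|V\|_s$ be the sum over $l+|\alpha|\le s$ of the space-time $L^2$ norms of $e^{-\gamma t}(1+z)^r\p_z^l\mathcal Z^\alpha V$. Let $|V|_s$ be the part of this sum with $l=0$.

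\begin{lemma}\label{LA}
Let $\varphi=(\varphi_0,\varphi_1,\varphi_2)$ be a decaying profile that vanishes for $t\le0$. Then \eqref{HP} has a unique decaying solution that vanishes for $t\le0$. For all $s,r$ and large $\gamma$,
\begin{equation}\label{HPest}
\gamma\|V\|_s^2+\|\p_zw\|_s^2\le C\|\varphi\|_s^2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply $\mathcal Z^\alpha$ with $|\alpha|\le s$, and test with $(\mathcal Z^\alpha w,\nu_0\mathcal Z^\alpha k)$ times the square of the weight. The terms containing $\mathcal B_j$ cancel up to $O(\|V\|_s^2)$. The terms preceded by $\p_z$ are integrated by parts, using $\mathcal Z^\alpha w|_{z=0}=0$. This gives
\[
\gamma|V|_s^2+|\p_zw|_s^2\lesssim\|V\|_s^2+\|V\|_s\|\p_zw\|_s+\|\varphi\|_s^2 .
\]
Solving the first equation for $\p_z^2w$ and differentiating it up to $s-1$ times, we get
\[
\|\p_zw\|_s\lesssim|\p_zw|_s+\|V\|_s+\|\varphi\|_s .
\]
Apply $\p_z^l\mathcal Z^\alpha$ with $l\ge1$ to the second equation, and regard it as a transport equation. This gives
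\[
\gamma\|k\|_s^2\lesssim\gamma|k|_s^2+\|k\|_s\big(\|\p_zw\|_s+\|V\|_s+\|\varphi\|_s\big).
\]
Finally, $\|w\|_s\lesssim|w|_s+\gamma^{-1}\|\p_zw\|_s$, because $\mathcal Z$ includes $\p_t$. These four bounds imply \eqref{HPest}.

The adjoint system has the same form, so the estimate with $s=0$ yields a weak solution by duality. Conormal Friedrichs mollifiers, as in \cite{R}, give regularity with respect to $\mathcal Z$ with all weights. By the first equation, $\nu_1\p_zw+A_1k$ has one more $z$-derivative than $V$. Substitute it for $\nu_1\p_zw$ in the second equation. Then $k$ gains this derivative too, and induction gives full regularity.
\end{proof}

\subsection{The linearized layer}
We now solve \eqref{LI}. We drop the superscript $p$ and write $D=\p_t+\wh u$. The traces of $(v^0,h^0)$ solve \eqref{LI} at $z=\infty$. After subtracting $(1-e^{-z})v^0|_\Gamma$ and $h^0|_\Gamma$, we may assume that the limits vanish and the sources decay.

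The field $[\wh a,\wh b]$ is the one determined by the profile $\wh ab-\wh ba$. So the second equation of \eqref{LI} with $v=0$ is a Lie transport equation for $\wh h_j$. We solve it along the flow of $\wh u$, and call the solution $g_j$. Along this flow $1+z$ changes by a bounded factor. The tangential component of the flow map converges rapidly as $z\to\infty$, with all derivatives, and the derivatives of its normal component grow at most linearly. Hence $g_j$ is a decaying profile.

We look for the solution in the form
\[
v=D\eta-\wh\eta u,\qquad h_j=\wh{F_j}\eta-\wh\eta F_j+g_j,\qquad\eta|_{z=0}=0 .
\]
The second equation of \eqref{LI} then holds by the Jacobi identity. For the first, we repeat the computation that led to \eqref{wave}. By \eqref{Pr}, $Du-\sum_j\wh{F_j}F_j-\p_z^2u$ is independent of $z$. We obtain
\begin{align*}
D^2\eta-\sum_j\wh{F_j}^2\eta-\p_z^2D\eta&=\wh\eta\,\p_z^2u-\p_z^2(\wh\eta u)+A\eta+\varphi\\
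&=-\p_z\big(\nabla_{\p_z\eta}u-(\div_\Gamma\eta)\p_zu\big)-\nabla_{\p_z\eta}\p_zu+(\div_\Gamma\eta)\p_z^2u+A\eta+\varphi .
\end{align*}
Here $\varphi$ is a given decaying profile, and $A$ is admissible and includes the curvature terms of $\Gamma$.

Since $\sigma^p$ is positive, a tangential derivative of $\eta$ with a decaying coefficient is a combination of $\wh{F_j}\eta$ and $\p_z\eta$ with decaying coefficients. Introduce
\[
w=D\eta,\qquad k_0=\eta,\qquad k_j=\wh{F_j}\eta,\qquad k_*=\p_z\eta .
\]
They satisfy
\[
Dk_0=w,\qquad Dk_j=\wh{F_j}w+A_j'k_0,\qquad Dk_*=\p_zw-\nabla_{\p_zu}\eta+(\div_\Gamma u)k_*,
\]
where $A_j'$ is a curvature term. Together with the equation for $\eta$, this is a system of the form \eqref{HP}, and Lemma \ref{LA} solves it. The differences $k_j-\wh{F_j}k_0$ and $k_*-\p_zk_0$ satisfy a homogeneous transport system, so they vanish. Also $k_0|_{z=0}=0$ because $w|_{z=0}=0$. This proves the second half of Lemma \ref{L22}.

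\subsection{Proof of Theorem \ref{T2}}
The ideal solution was found in Section \ref{A1}. To solve \eqref{Pr}, we replace $z$ by a coordinate $\zeta$ that is transported by the flow and equals $z$ for $t\le0$. This extends the stream function transformation of \cite{LWXZ}. Put $J=\p_z\zeta$. In the variables $(t,x',\zeta)$, the material derivative is $D=\p_t+\nabla_u$, and $\wh{F_j}$ becomes $\mathcal B_j=\nabla_{F_j}+\beta_j\zeta\p_\zeta$. The system reads
\begin{equation}\label{VM}
\begin{gathered}
J^{-1}\Big(Du-\sum_j\mathcal B_jF_j-(f|_{\ep=0}-\nabla p^0)_{\tan}\Big)=\p_\zeta(J\p_\zeta u),\\
DF_j=\mathcal B_ju,\qquad D\beta_j=0,\qquad DJ=J\div_\Gamma u,
\end{gathered}
\end{equation}
with $J=1$ and $\beta_j=-\div_\Gamma b_j$ for $t\le0$.

Only the last equation loses a derivative. By (H1), $\sigma=\sum_jF_j\otimes F_j$ is initially positive on $T\Gamma$, so we may write $J=e^q\sqrt{\det\sigma}$. We have
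\[
\div_\Gamma u=\sum_j(\sigma^{-1}F_j)\cdot\nabla_{F_j}u,\qquad D\log\sqrt{\det\sigma}=\sum_j(\sigma^{-1}F_j)\cdot DF_j .
\]
Hence the last equation of \eqref{VM} is equivalent to
\[
Dq=-\sum_j\beta_j(\sigma^{-1}F_j)\cdot\zeta\p_\zeta u .
\]

The trace of the ideal flow, with $\beta^\infty$ and $q^\infty$ transported by it, is a solution independent of $\zeta$. The unknowns
\[
w=u-(1-e^{-\zeta})u^\infty,\qquad k=\Big(F-F^\infty,\ \beta-\beta^\infty,\ \frac{q-q^\infty}{1+\zeta}\Big)
\]
solve a system of the form \eqref{HP}, with $\nu_0=J^{-1}$ and $\nu_1=J$. Its source is a fixed decaying profile that vanishes for $t\le0$. Its coefficients are smooth functions of $V$ and $(1+\zeta)V$, with admissible dependence on $(t,x',\zeta)$.

We iterate from $V=0$, evaluating the coefficients at the previous iterate. Take $s=8$, $r=1$, and the time interval $t\le T_*=1/\gamma$. By the Sobolev product estimates, the constant in \eqref{HPest} is uniform while the previous iterate stays in a small ball for $\|\cdot\|_8$. So for large $\gamma$ the iterates remain in this ball.

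The difference of two consecutive iterates solves \eqref{HP} with sources bounded pointwise by the preceding difference. Indeed, the factor $1+\zeta$ in $J$ always multiplies a term that is $O((1+\zeta)^{-1})$. Estimate \eqref{HPest} with $s=0$ then gives a contraction. For larger $s$ and $r$, Moser's inequalities show that the right side of \eqref{HPest} grows only linearly in $\|V\|_s^2$ of the previous iterate. Increasing $\gamma$ on the same time interval, we bound all these norms. Hence the limit is a decaying profile.

To return to \eqref{Pr}, set $z=\int_0^\zeta J^{-1}d\zeta'$. The equation for $J$ says that $D$ preserves the measure $J^{-1}dx'd\zeta=dx'dz$. The equations for $F_j$ and $\beta_j$ say that the vector fields $D$ and $\mathcal B_j$ commute, so $\mathcal B_j$ stays divergence free for this measure. All these fields are tangent to $z=0$. Therefore they equal $\p_t+\wh u$ and $\wh{F_j}$ in the variables $(t,x',z)$, and $(u,F)$ solves \eqref{Pr}.

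At $t=0$ we have $u^p=0$, so \eqref{sub} holds there by (H1). By continuity it holds on $[0,T_*]$, after decreasing $T_*$ if necessary. \qed

\end{document}
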